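\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The sharp Gaussian rate in the problem of Landis and Oleinik}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=\partial_t+\dv(A\nabla)$, where $A$ is asymptotic to the identity, and
suppose that $|Pu|\le N|\nabla u|+C|u|$ and $|u|\lesssim e^{\beta|x|^2}$ in
$\R^n\times[0,T]$. We find an explicit number $M_*(T,\beta,N)$ such that the bound
$|u(x,0)|\lesssim e^{-M|x|^2}$, for a single $M>M_*$, forces $u\equiv0$.
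This number is optimal for systems, for all $T,\beta,N$. When $N=0$ it equals
$\max\{\beta,1/(4T)\}$ and is optimal for scalar equations as well. If $|x||\nabla A|$ is
only small at infinity, we prove lower bounds for $u(\cdot,0)$ whose rate does not
depend on the solution.
\end{abstract}
\maketitle

\section{Introduction}

We consider the backward parabolic operator $P=\partial_t+\dv(A\nabla)$ in
$\R^n\times[0,T]$. The matrix $A(x,t)$ is real and symmetric, and
\begin{equation}\label{eq:A}
\lambda|\xi|^2\le A\xi\cdot\xi\le\lambda^{-1}|\xi|^2,\qquad
|\nabla A|+|\partial_tA|\le L
\end{equation}
with $0<\lambda\le1\le L$. Our solutions are continuous functions
$u:\R^n\times[0,T]\to\R^d$, with $\partial_tu,\nabla^2u\in L^2_{loc}(\R^n\times[0,T))$,
such that
\begin{equation}\label{eq:u}
|Pu|\le L(|\nabla u|+\langle x\rangle|u|),\qquad |u(x,t)|\lesssim e^{\beta|x|^2}
\end{equation}
for some $\beta\ge0$. Here $P$ acts on each component, and
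$|\nabla u|^2=\sum_i|\nabla u_i|^2$.

Landis and Oleinik \cite{LO} asked whether, under suitable conditions on the
coefficients at infinity, a bounded solution with
$|u(x,0)|\lesssim e^{-|x|^{2+\epsilon}}$ has to vanish. For $A=I$ and bounded lower order
terms, Escauriaza, Kenig, Ponce and Vega \cite{EKPV1} proved that it does, and that it is
enough to have
\begin{equation}\label{eq:allM}
|u(x,0)|\lesssim e^{-M|x|^2}\quad\text{for every }M>0.
\end{equation}
Nguyen \cite{N} obtained the same conclusion when
\begin{equation}\label{eq:Ng}
|\nabla A(x,t)|\lesssim\langle x\rangle^{-1-\epsilon},\qquad
|A(x,t)-A(x,s)|\lesssim\langle x\rangle^{-1}|t-s|^{1/2}.
\end{equation}
He also bounded the integrals of $|u(\cdot,0)|^2$ over $B(x,|x|/2)$ and $B(x,1)$ from below by
$e^{-M|x|^2}$ and $e^{-M|x|^2\log|x|}$, with $M$ depending on $u$. Wu and Zhang \cite{WZ}
showed that \eqref{eq:allM} implies $u\equiv0$ as soon as $|x||\nabla A|$ is small.

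In this paper we determine how much of \eqref{eq:allM} is needed. The closest earlier
result is the sharp Hardy uncertainty principle of \cite{EKPV2}. It says that a solution of
$\partial_tu+\Delta u=Vu$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$, with $V$ bounded, vanishes if
$e^{|x|^2/4T}u(\cdot,0)\in L^2$. Variable coefficients, gradient terms and growing
solutions are not covered there, and we shall see that the last two change the threshold.
For theorems of Hardy type with a variable metric and a magnetic potential, see \cite{F}.

Given $N\ge0$, put
\[
\kappa=\frac{N^2}{2},\qquad Y(t)=\frac{e^{-\kappa t}-1+\kappa t}{\kappa^2}
\qquad(Y(t)=t^2/2\ \text{ if }\kappa=0).
\]
For $t\ne0$ we have $Y>0$ and $YY''<(Y')^2$, and $Y'/Y$ decreases from $\infty$ to $0$ on
$(0,\infty)$. Let $T_\beta$ be the positive root of $Y'=8\beta Y$, with $T_\beta=\infty$ if
$\beta=0$. Set $T_*=\min\{T,T_\beta\}$ and
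\begin{equation}\label{eq:M}
M_*=M_*(T,\beta,N)=-\frac{Y'(-T_*)}{8Y(-T_*)}
=\frac{\kappa}{8}\cdot\frac{e^{\kappa T_*}-1}{e^{\kappa T_*}-1-\kappa T_*}.
\end{equation}
This is a continuous function of $N\ge 0$, and
\[
M_*(T,\beta,0)=\max\Big\{\beta,\frac1{4T}\Big\},\qquad
\lim_{T\to\infty}M_*(T,0,N)=\frac{N^2}{16}.
\]

\begin{thm}\label{thm:1}
Assume \eqref{eq:A} and \eqref{eq:u}. Assume also that, as $|x|\to\infty$ and uniformly in
$t,s\in[0,T]$,
\begin{gather}
|A-I|+|x||\nabla A|=o(1),\qquad |A(x,t)-A(x,s)|\le o(1)\big(|t-s|+|x|^{-1}\big),
\label{eq:flat}\\
|Pu|\le(N+o(1))|\nabla u|+o(|x|)|u|.\label{eq:N}
\end{gather}
Let $M>M_*(T,\beta,N)$.
\begin{enumerate}
\item[1.] If $|u(x,0)|\lesssim e^{-M|x|^2}$, then $u\equiv0$ in $\R^n\times[0,T]$.
\item[2.] There is $K=K(n,\lambda,L,T,\beta,N,M)$ such that, if $u\not\equiv0$,
\[
\int_{R<|x|<KR}e^{2M|x|^2}|u(x,0)|^2dx\ge1\quad\text{for all large }R.
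\]
\end{enumerate}
\end{thm}

Condition \eqref{eq:flat} is weaker than \eqref{eq:Ng}. Indeed, for $n\ge2$, \eqref{eq:Ng}
implies that $A$ tends to a constant matrix, which a linear change of variables turns into
$I$, and $|x|^{-1}|t-s|^{1/2}\le|x|^{-1/2}(|t-s|+|x|^{-1})$. (For $n=1$, use a change of
variable that is linear near each end.) The number $M_*$ cannot be lowered, even for $A=I$.

\begin{thm}\label{thm:2}
Let $n\ge1$, $T>0$, $\beta,N\ge0$ and $M<M_*(T,\beta,N)$. There are $d\ge1$, $C>0$ and a smooth
$u:\R^n\times[0,T]\to\R^d$ with $u(\cdot,0)\not\equiv0$ such that
\[
|\partial_tu+\Delta u|\le N|\nabla u|+C|u|,\qquad |u(x,t)|\lesssim e^{\beta|x|^2},\qquad
|u(x,0)|\lesssim e^{-M|x|^2}.
\]
If $N=0$, one can take $d=1$ and $C=0$.
\end{thm}

For scalar equations whose drift tends to zero at infinity, the exact threshold is therefore
$\max\{\beta,1/(4T)\}$. If $N>0$ and $d$ is fixed in advance, we only show that it lies
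between this number and $M_*$. We do not decide the case $M=M_*$ in general.

For the coefficients of \cite{WZ} we still obtain a finite threshold. We also obtain both of
Nguyen's lower bounds, with a rate independent of $u$.

\begin{thm}\label{thm:3}
Let $n\ge2$. There are positive constants $E_0(n,\lambda)$ and $M_0(n,\lambda,L,\beta,T)$ with
the following property. If \eqref{eq:A} and \eqref{eq:u} hold, $|x||\nabla A|\le E_0$ for large
$|x|$, and $u\not\equiv0$, then for all large $|x|$ and all $1\le\rho\le|x|/2$,
\[
\int_{B(x,\rho)}|u(y,0)|^2dy\ge\exp\Big(-M_0|x|^2\log\frac{|x|}{\rho}\Big).
\]
\end{thm}

These results are special to the whole space. In the exterior of a ball, or in $\{x_1>1\}$, the
function equal to $(\epsilon-t)^{-n/2}e^{-|x|^2/4(\epsilon-t)}$ for $t<\epsilon$ and to $0$ for
$t\ge\epsilon$ shows that no single $M$ suffices.

As in \cite{N,WZ}, we play an upper bound against a lower bound. For a weight
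$e^{a(t)|x|^2}$ with $a=-W'/(8W)$, the condition under which a Carleman inequality absorbs
$N|\nabla u|$ is linear in $W$: it reads $W'''+\kappa W''<0$. For $\kappa=0$ this is, in other
notation, the convexity condition of \cite{EKPV2}, where it is used in an iteration. We use
instead that the admissible $W$ form a convex set. Moving along a segment of this set, slowly in
$\log|x|$, we join a weight that dominates the growth of $u$ to one that is as large as we wish at
some time. One Carleman inequality then turns the decay rate $M$ at time $0$ into an arbitrarily
large rate at a later time. This contradicts a lower bound whose rate is independent of $u$.

The weight used for that lower bound is a modification of those in \cite{ESS,WZ}. The weight in
Section 4 is adapted from \cite{EF,EFV}, and the auxiliary multiplier in the Appendix is a standard
device, see for instance \cite{LS}. Rapidly decaying solutions assembled from overlapping modes
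go back to Meshkov \cite{M}; see \cite{DZZ} for systems and \cite{D} for gradient terms.

Sections 2, 3 and 4 treat the three theorems in turn. The Carleman inequalities are stated where
they are needed and proved in Section 5, which also contains two standard lemmas.

\section{Proof of Theorem \ref{thm:1}}

We write $r=|x|$ and $\An(R,K)=\{R/K<r<KR\}$. We fix a smooth $\zeta:\R\to[0,1]$ that vanishes on
$(-\infty,2]$ and equals $1$ on $[3,\infty)$.

All our Carleman inequalities have the same form. Let $\varphi$ be defined on a relatively open
set $O\subset\R^n\times[0,T)$, and let $q=A\nabla\varphi\cdot\nabla\varphi-\partial_t\varphi$. We
say that $\varphi$ is \emph{admissible in $O$} with constant $C$ if, for all $\chi\in C_c^\infty(O)$,
\begin{equation}\label{eq:C}
\iint e^{2\varphi}\chi^2|u|^2\le C\iint e^{2\varphi}|\chi|_*^2\big(|u|^2+|\nabla u|^2\big)
+C\int_{t=0}q_+e^{2\varphi}\chi^2|u|^2dx,
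\end{equation}
where $|\chi|_*=|\partial_t\chi|+|\nabla\chi|+|\nabla^2\chi|$.

\subsection{Upper bound}

Fix $M>M_*$. By \eqref{eq:M} we can choose $T_1\in(0,T_*)$ with
\begin{equation}\label{eq:T1}
Y'(-T_1)+8MY(-T_1)>0.
\end{equation}
Let $\mathcal W$ be the set of positive $W\in C^\infty[0,T_1]$ such that
\begin{equation}\label{eq:W}
W'''+\kappa W''<0\ \text{ on }[0,T_1],\qquad W'(0)>-8MW(0),\qquad W'(T_1)>8\beta W(T_1).
\end{equation}
This set is convex. Fix $\theta_0\in C_c^\infty(-2,2)$ with $0\le\theta_0\le1$ and $\theta_0=1$ on
$[-1,1]$.

\begin{lem}\label{lem:C1}
Assume the hypotheses of Theorem \ref{thm:1}. Given $W_0,W_1\in\mathcal W$, let
\[
\theta(x)=\theta_0\Big(\eta\log\frac rR\Big),\qquad W=(1-\theta)W_0+\theta W_1,\qquad
\varphi=-\frac{\partial_tW}{8W}\,r^2.
\]
If $0<\eta\le\eta_0(n,N,W_0,W_1)$, then for all large $R$ the weight $\varphi$ is admissible in
$\An(R,e^{3/\eta})\times[0,T_1)$, with a constant independent of $R$.
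\end{lem}

\begin{prop}\label{pro:upper}
Assume the hypotheses of Theorem \ref{thm:1}. For all $\Lambda,K_0>1$ there is $K_1$, depending
only on $n,T,\beta,N,M,\Lambda,K_0$, with the following property. If $R$ is large and
\begin{equation}\label{eq:small0}
\int_{\An(R,K_1)}e^{2Mr^2}|u(x,0)|^2dx\le1,
\end{equation}
then $\int_{\An(R,K_0)}e^{2\Lambda r^2}|u(x,t)|^2dx\le1$ for some $t\in(0,T_1)$.
\end{prop}

\begin{proof}
Take $\delta>0$ with $T_1+\delta<T_\beta$. Since $-Y'(t)/Y(t)\to\infty$ as $t\uparrow0$, there is
a compact interval $J\subset(0,T_1)$ of positive length on which
$-Y'(t-T_1)>8(\Lambda+1)Y(t-T_1)$. For small $\epsilon>0$ consider
\[
W_0(t)=Y(t+\delta),\qquad W_1(t)=Y(t-T_1)+\epsilon Y(t+\delta).
\]
These functions are positive on $[0,T_1]$, solve $W'''+\kappa W''=0$, and satisfy
\begin{equation}\label{eq:W01}
W_0'>8\beta W_0\ \text{ on }[0,T_1],\qquad -W_1'>8(\Lambda+1)W_1\ \text{ on }J.
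\end{equation}
By \eqref{eq:T1} and $Y(0)=Y'(0)=0$, both satisfy the two boundary conditions in \eqref{eq:W}.
After subtracting a small positive multiple of $t^3$ from each, we have $W_0,W_1\in\mathcal W$, and
\eqref{eq:W01} still holds.

Choose $\eta\le\eta_0$ with $e^{1/\eta}\ge K_0$, put $K_1=e^{3/\eta}$, and let $\varphi$ be as in
Lemma \ref{lem:C1}. By \eqref{eq:W}, \eqref{eq:W01} and compactness, there is $\delta_1>0$,
independent of $R$, such that
\begin{itemize}
\item $\varphi\le-(\beta+\delta_1)r^2$ if $t\ge T_1-\delta_1$ or $x\notin\An(R,e^{2/\eta})$;
\item $\varphi(x,0)\le(M-\delta_1)r^2$;
\item $\varphi\ge(\Lambda+1)r^2$ in $\An(R,K_0)\times J$.
\end{itemize}
Apply \eqref{eq:C} with $\chi=\chi_1(x/R)\chi_2(t)$, where $\chi_1\in C_c^\infty(\An(1,K_1))$
equals $1$ on $\An(1,e^{2/\eta})$ and $\chi_2\in C_c^\infty[0,T_1)$ equals $1$ on
$[0,T_1-\delta_1]$. The first term on the right is bounded uniformly in $R$, by the first item and
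Lemma \ref{lem:cacc}. So is the second, by the second item, \eqref{eq:small0} and
$|q|\lesssim r^2$. Hence
\[
\int_J\int_{\An(R,K_0)}e^{2\Lambda r^2}|u|^2dxdt\lesssim e^{-2(R/K_0)^2},
\]
and the left side is less than $|J|$ when $R$ is large.
\end{proof}

\subsection{Lower bound}

In this subsection $n\ge1$, and we assume only \eqref{eq:A}, \eqref{eq:u} and
\begin{equation}\label{eq:E0}
r|\nabla A|\le E_0\quad\text{for }r\ge\rho_0.
\end{equation}
Here $\rho_0\ge1$, and $E_0=E_0(n,\lambda)\le1$ is fixed in the Appendix. We need two weights. In
both lemmas the constant in \eqref{eq:C} depends only on $n,\lambda,L$.

\begin{lem}\label{lem:C2}
Let $T_0<\min\{1,T\}$ be small in terms of $n,\lambda,L,\beta$, and let $\gamma>0$ be small in
terms of $\lambda,T_0$. For $R\ge1$ put $s=T_0-t$ and
\[
\Psi=R^{1/2}\big(r^{3/2}-\rho_0^{3/2}\big),\qquad g(t)=\gamma R^2(T_0/2-t)_+^6 .
\]
Then $\varphi=s\Psi-(\beta+4+\sqrt s)r^2-g(t)$ is admissible in $\{0\le t<T_0,\ s\Psi>r^2\}$.
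\end{lem}

\begin{lem}\label{lem:C3}
Let $\nu$ be large in terms of $n,\lambda,L$, and let
$\Phi=e^{\nu r}-e^{\nu\delta}-H(t-t_0)^2$ with $\delta,H>0$. For all large $\tau$, the weight
$\tau\Phi$ is admissible in $\{\Phi>0,\ r<\rho_0+2,\ 0<t<T\}$.
\end{lem}

\begin{prop}\label{pro:lower}
Let $0\le T_1<T$. There are $\Lambda,K_0>1$, depending only on $n,\lambda,L,\beta$ and $T-T_1$, with
the following property. If
\begin{equation}\label{eq:smallt}
\int_{\An(R_j,K_0)}e^{2\Lambda r^2}|u(x,t_j)|^2dx\le1
\end{equation}
for some $R_j\to\infty$ and $t_j\in[0,T_1]$, then $u\equiv0$ in $\R^n\times[0,T]$.
\end{prop}

\begin{proof}
Fix $T_0\le(T-T_1)/2$ and $\gamma\le1$ as in Lemma \ref{lem:C2}. Define $K_0$ by
$K_0^{-3/2}=\gamma(T_0/2)^6$, and let $\Lambda=K_0^{1/2}$. We may assume that $t_j\to t_\infty$.

\emph{First step.} Apply Lemma \ref{lem:C2} to $u(x,t_j+t)$, with $R=R_j$ and
$\chi=\zeta(s\Psi/r^2)$ for $s>0$. On the support of $\chi$ we have $\rho_0<r<R$,
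$|\chi|_*\lesssim R$ and, since $g'\le0$, $q_+\lesssim Rr^2$. Where $|\chi|_*\ne0$ we have
$\varphi\le-(\beta+1)r^2$. Moreover,
\[
\varphi(x,0)+(\beta+4)r^2\le R^{1/2}r^{3/2}-K_0^{-3/2}R^2\le
\begin{cases}0&\text{if }r\le R/K_0,\\ \Lambda r^2&\text{if }r>R/K_0.\end{cases}
\]
By \eqref{eq:u}, \eqref{eq:smallt} and Lemma \ref{lem:cacc}, the right side of \eqref{eq:C} is
$O(R^2)$. On any compact subset of $\{r>\rho_0\}\times(T_0/2,T_0)$ we have $\chi=1$ and
$\varphi\gtrsim R^{1/2}$ for large $R$. Letting $j\to\infty$, we find that
\[
u=0\quad\text{in }\{r>\rho_0\}\times J,\qquad J=(t_\infty+T_0/2,\,t_\infty+T_0).
\]

\emph{Second step.} Let $t_0\in J$ and $\delta>0$. In Lemma \ref{lem:C3} take $H$ so large that $t$
stays in a compact subset of $J$ on $\{\Phi>0,\ r<\rho_0+2\}$. Use $\chi=\zeta(\tau\Phi)\chi_1(r)$,
where $\chi_1=1$ for $r\le\rho_0+1$ and $\chi_1=0$ for $r\ge\rho_0+3/2$. Since $u=0$ where
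$\chi_1\ne1$, the right side of \eqref{eq:C} is $O(\tau^4)$. Letting $\tau\to\infty$ shows that
$u=0$ in $\{\Phi>0,\ r<\rho_0+1\}$. As $\delta$ is arbitrary, $u(\cdot,t_0)\equiv0$. By Lemma
\ref{lem:forward}, $u=0$ for $0\le t\le t_\infty+T_0$.

\emph{Third step.} Let $t^*$ be the largest time such that $u=0$ for $0\le t\le t^*$. If $t^*<T$,
the first two steps apply with $T_1=t_j=t^*$, and show that $u$ vanishes on a longer interval. Hence
$t^*=T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

\begin{proof}
2. Choose $T_1$ as in \eqref{eq:T1}, then $\Lambda,K_0$ as in Proposition \ref{pro:lower}, then
$K_1$ as in Proposition \ref{pro:upper}, and let $K=K_1^2$. Note that \eqref{eq:flat} implies
\eqref{eq:E0} for some $\rho_0$. If the asserted inequality fails for arbitrarily large $R$, then
\eqref{eq:small0} holds along a sequence $R_j\to\infty$. Proposition \ref{pro:upper} gives
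\eqref{eq:smallt}, and so $u\equiv0$.

1. Take $M'\in(M_*,M)$. Then $\int_{r>R}e^{2M'r^2}|u(x,0)|^2dx\to0$ as $R\to\infty$, and part 2 with
$M'$ in place of $M$ shows that $u\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

In this section $P=\partial_t+\Delta$. If $N=0$, take
\[
u=\operatorname{Re}\big[(z-t)^{-n/2}e^{-r^2/4(z-t)}\big],\qquad z\in\mathbb C\setminus[0,T],
\]
which solves $Pu=0$. If $M<1/(4T)$, a real $z$ slightly larger than $T$ does the job. If
$M\le\beta$ and $\beta>0$, take $z=(1+i)/(8\beta)$. Then $\operatorname{Re}\frac1{4(z-t)}$ is at
least $-\beta$ for all $t$, and equals $\beta$ at $t=0$.

Now let $N>0$. Since $M_*$ is continuous in $N$, it suffices to construct $u$ with $N+\delta$ in
place of $N$ in the differential inequality, for any given $\delta>0$. We will have
$|u|\approx e^{-a(t)r^2}$.

\subsection{The profile}

\begin{lem}\label{lem:profile}
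There are smooth functions $W>0$ and $\tilde\kappa$ on $[0,T]$, with $0\le\tilde\kappa\le\kappa$,
such that
\[
W'''=-\tilde\kappa W'',\qquad D:=2WW''-(W')^2>0,\qquad W'\le8\beta W,\qquad W'(0)\le-8MW(0).
\]
\end{lem}

\begin{proof}
Note that $D'=2WW'''$. If $T\le T_\beta$, take $\tilde\kappa=\kappa$ and $W=Y(t-T')$, with $T'>T$
close to $T$. Then $W'<0$ on $[0,T]$. Also $D>0$ there, because $D$ is strictly decreasing and
$D(T')=0$. The last condition follows from $M<M_*$.

If $T>T_\beta$, put $\tilde\kappa=\kappa$ and
\[
W(t)=Y(t)+\omega Y(t-T_\beta)\ \text{ on }[0,T_\beta],\qquad
\omega=\frac{(Y')^2-YY''}{Y}(T_\beta)>0.
\]
Then $W'(0)=-8M_*W(0)$, and at $T_\beta$ we have $W'=8\beta W$ and $W''=8\beta W'$. So $W'-8\beta W$
has a double zero at $T_\beta$. Its second derivative is $-(\kappa+8\beta)W''<0$, hence it is
nonpositive. Moreover $D\ge D(T_\beta)=W'(T_\beta)^2>0$ on $[0,T_\beta]$.

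Continue $W$ to $[0,T]$ by solving $W'''=-\tilde\kappa W''$, where $\tilde\kappa$ decreases smoothly
to $0$ on an interval so short that $D$ stays positive. For $t\ge T_\beta$ the functions $W,W',W''$
are positive, so
\[
\big(WW''-(W')^2\big)'=WW'''-W'W''<0.
\]
As $WW''-(W')^2$ vanishes at $T_\beta$, the ratio $W'/W$ decreases from $8\beta$ on $[T_\beta,T]$.
\end{proof}

Put
\[
a=-\frac{W'}{8W},\qquad b=\frac{\sqrt D}{8W},\qquad c_0=a+ib,\qquad B=8ab-b',\qquad
\gamma=2\kappa|c_0|^2.
\]
Then $a\ge-\beta$, $a(0)\ge M$ and $\gamma>0$. Direct differentiation gives
\[
a'=4a^2-4b^2,\qquad |c_0|^2=\frac{W''}{32W},\qquad bB=-\frac{W'''}{64W}.
\]
Thus $4c_0^2-c_0'=iB$, and $4bB=2\tilde\kappa|c_0|^2\in[0,\gamma]$. Define
\[
c(t,\sigma)=c_0+iB\sigma+\big(\gamma+i(4aB-B'/2)\big)\sigma^2.
\]
For $|\sigma|\le1$ we obtain
\begin{equation}\label{eq:c}
\operatorname{Re}c=a+\gamma\sigma^2,\qquad
4c^2-\partial_tc-\partial_\sigma c=-(2\gamma+8bB)\sigma+O(\sigma^2),
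\end{equation}
and $0<2\gamma+8bB\le4\gamma$.

\subsection{The solution}

Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and let $\epsilon>0$ be
small. For integers $j\ge0$ and $l$ put
\[
s_l=e^jt-l\epsilon,\qquad
v_{jl}(x,t)=\epsilon^{1/2}\chi(\epsilon s_l)\exp\big(-c(t,e^{-j}s_l)r^2\big),\qquad
v_j=(v_{jl})_{l\in\mathbb Z}.
\]
Write $\varrho=e^{-j}r$. By \eqref{eq:c}, $|v_j|\approx e^{-ar^2}$ for $\varrho\le e$, uniformly in
$j$. If $\sigma=t-\text{const}$, then
\[
Pe^{-c(t,\sigma)r^2}=\big[(4c^2-\partial_tc-\partial_\sigma c)r^2-2nc\big]e^{-cr^2}.
\]
So for $e^{-1}\le\varrho\le e$ and $j\ge j_0(\epsilon)$, \eqref{eq:c} gives
\begin{align*}
r^{-1}e^{ar^2}|Pv_{jl}|&\le\epsilon^{1/2}e^{-\gamma\varrho^2s_l^2}
\big(4\gamma\varrho|s_l|+C\epsilon\big),\\
r^{-1}e^{ar^2}|\nabla v_{jl}|&\ge\epsilon^{1/2}e^{-\gamma\varrho^2s_l^2}\chi(\epsilon s_l)
\big(2|c_0|-\epsilon\big),
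\end{align*}
with $C$ independent of $\epsilon$. The sums over $l$ of the squares of the right sides are Riemann
sums of mesh $\epsilon$. As $\epsilon\to0$ they converge, uniformly in $t,\varrho,j$, to
\[
\int_\R16\gamma^2\varrho^2s^2e^{-2\gamma\varrho^2s^2}ds=4\gamma\int_\R e^{-2\gamma\varrho^2s^2}ds
\qquad\text{and}\qquad4|c_0|^2\int_\R e^{-2\gamma\varrho^2s^2}ds.
\]
The ratio of these limits is $2\kappa=N^2$. We can therefore fix $\epsilon$ so that
\begin{equation}\label{eq:vj}
|Pv_j|\le(N+\delta)|\nabla v_j|\qquad\text{for }e^{j-1}\le r\le e^{j+1},\ j\ge j_0.
\end{equation}

Choose smooth radial functions $\eta_j$, $j\ge0$, with $\sum\eta_j^2=1$ and
$|\nabla\eta_j|+|\Delta\eta_j|\lesssim e^{-j}$. We take $\eta_0$ supported in $\{r<e\}$, and $\eta_j$
supported in $\{e^{j-1}<r<e^{j+1}\}$ for $j\ge1$. Let $u=(\eta_jv_{jl})_{j,l}$. Then
$|u|\approx e^{-a(t)r^2}$, which gives the required growth and decay. Since
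$|\nabla v_j|\lesssim r|v_j|$, the terms of $Pu$ and $\nabla u$ in which $\eta_j$ is differentiated
are $O(|u|)$. So \eqref{eq:vj} yields
\[
|Pu|\le(N+\delta)|\nabla u|+C|u|
\]
for large $r$. The same holds for bounded $r$ after increasing $C$, because $u$ has no zeros.

It remains to make the number of components finite. Fix an integer $p>2\epsilon^{-2}$. Components
whose indices $j$ agree modulo $2$ and whose indices $l$ agree modulo $p$ have disjoint supports.
Replacing each such class by its sum does not change $|u|$, $|\nabla u|$ or $|Pu|$. The result takes
values in $\mathbb C^{2p}=\R^{4p}$. \qed

\section{Proof of Theorem \ref{thm:3}}

We show that smallness of $u(\cdot,0)$ spreads from one ball to an annulus, and then apply
Proposition \ref{pro:lower}. In this section $c$ and $C$ depend only on $n,\lambda,L,\beta,T$. How
large $R$ has to be may also depend on $u$, $\rho_0$ and $M$.

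Let $R=|x_0|$, $z=x-x_0$ and $|z|_0^2=A(x_0,0)^{-1}z\cdot z$. For $M\ge1$ and $1\le\rho\le R/2$ put
\[
s=Mt+e^{-2H}(\rho/R)^4,\qquad\ell=\log\frac1s,\qquad
\Phi=\ell+\frac1\ell-H-\frac{|z|_0^2}{8R^2s},
\]
and let $O=\{t\ge0,\ \ell>1,\ \Phi>0\}$. If $H$ is large, then in $O$
\begin{equation}\label{eq:O}
H-1<\ell\le2H+4\log(R/\rho),\qquad|z|_0^2\le8R^2s\ell.
\end{equation}
It follows that $O\subset B(x_0,R/2)\times[0,T/2)$ and $O\cap\{t=0\}\subset B(x_0,\rho)$.

\begin{lem}\label{lem:C4}
Assume \eqref{eq:A}, \eqref{eq:u} and \eqref{eq:E0}, and let $H$ be large in terms of
$n,\lambda,L,T$. Then for large $R$ the weight $\varphi=MR^2\Phi$ is admissible in $O$, with a
constant depending only on $n,\lambda,L$.
\end{lem}

\begin{prop}\label{pro:balls}
There are $c\in(0,1/2)$ and $C$ such that, for $M\ge C$, $R$ large and $1\le\rho\le R/2$,
\[
\int_{B(x_0,\rho)}|u(x,0)|^2dx\le\Big(\frac\rho R\Big)^{CMR^2}\quad\text{implies}\quad
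\int_{B(x_0,cR)}|u(x,0)|^2dx\le e^{-cMR^2}.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:C4}, with $H>7$, to the cutoff equal to $\zeta(\Phi)$ in $O$. By \eqref{eq:O},
$|\chi|_*$ and $q$ are bounded by a fixed power of $R$, and
$\varphi\lesssim MR^2\log(R/\rho)$. Where $|\chi|_*\ne0$ we have $\varphi\le3MR^2$. So, by the
hypothesis and Lemma \ref{lem:cacc}, the right side of \eqref{eq:C} is at most $e^{7MR^2}$ if $C$ is
large.

Let $s_1=e^{-H-7}$. If $s_1\le s\le2s_1$ and $|z|_0^2\le8R^2s_1$, then $t>0$ and $\Phi\ge5$. Hence
there are a constant $c_1\in(0,1/8)$ and a time $t_1\le\min\{1/M,T/2\}$ such that
\[
\int_{B(x_0,4c_1R)}|u(x,t_1)|^2dx\le e^{-2MR^2}.
\]

We return to $t=0$ by an energy estimate. Let $\chi_1\in C_c^\infty(B(x_0,4c_1R))$ be a standard
cutoff equal to $1$ on $B(x_0,3c_1R)$. For $\nu\ge R$ let
$I(t)=\int e^{-2\nu|z|}\chi_1^2|u|^2dx$. Integration by parts, \eqref{eq:u} and the Cauchy--Schwarz
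inequality give
\[
-I'(t)\le C\nu^2I(t)+Ce^{-6c_1\nu R}\int_{B(x_0,R/2)}|u(x,t)|^2dx.
\]
By Gronwall's inequality on $[0,t_1]$,
\[
\int_{B(x_0,c_1R)}|u(x,0)|^2dx\le e^{2c_1\nu R+C\nu^2/M}\big(e^{-2MR^2}+e^{-6c_1\nu R+CR^2}\big).
\]
Take $\nu=\epsilon MR$ with a small constant $\epsilon$. The conclusion follows for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Call $y$ an $M$-point if $\int_{B(y,c|y|)}|u(x,0)|^2dx\le e^{-M|y|^2}$, with $c$ from Proposition
\ref{pro:balls}. If $|y'-y|\le c|y|/4$, then $B(y',c|y'|/4)\subset B(y,c|y|)$. By the proposition,
there is a constant $c'>0$ such that $y'$ is a $c'M$-point whenever $y$ is an $M$-point and $M$,
$|y|$ are large.

Suppose the asserted bound fails at points $x_j$ with $R_j=|x_j|\to\infty$. By the proposition, $x_j$
is a $(cM_0/C)$-point for large $j$. Let $\Lambda,K_0$ be given by Proposition \ref{pro:lower} with
$T_1=0$. Since $n\ge2$, each point of $\An(R_j,K_0)$ is reached from $x_j$ in a bounded number of the
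above steps. Also, boundedly many balls $B(y,c|y|)$ centered in this annulus cover it. Thus, if $M_0$
is large,
\[
\int_{\An(R_j,K_0)}|u(x,0)|^2dx\lesssim e^{-c''M_0R_j^2},
\]
with $c''=c''(n,\lambda,L,\beta,T)>0$. If moreover $c''M_0>2\Lambda K_0^2$, then \eqref{eq:smallt}
holds with $t_j=0$ for large $j$, and $u\equiv0$.
\end{proof}

\section{Appendix}

\subsection{Two auxiliary lemmas}

Both lemmas assume only \eqref{eq:A} and \eqref{eq:u}. The first follows by summing Caccioppoli's
inequality over unit balls.

\begin{lem}\label{lem:cacc}
If $T'<T$ and $\delta>0$, then
$\int_0^{T'}\int_{\R^n}e^{-2(\beta+\delta)r^2}(|u|^2+|\nabla u|^2)\,dxdt<\infty$.
\end{lem}

The second is Tychonoff's uniqueness theorem, in the direction in which $P$ is well posed.

\begin{lem}\label{lem:forward}
If $u(\cdot,t_0)\equiv0$ for some $t_0<T$, then $u=0$ in $\R^n\times[0,t_0]$.
\end{lem}

\begin{proof}
Let $h(t)=\beta+1+C_1(t_0-t)$ and $I(t)=\int e^{-2h\langle x\rangle^2}|u|^2dx$. As long as
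$\beta+1\le h\le\beta+2$, integration by parts (justified by Lemma \ref{lem:cacc}) gives
\[
I'\ge(2C_1-C)\int e^{-2h\langle x\rangle^2}\langle x\rangle^2|u|^2dx,\qquad C=C(n,\lambda,L,\beta).
\]
With $C_1=C$ we get $I=0$ on $[t_0-1/C,t_0]\cap[0,T]$. Repeat this until $t=0$ is reached.
\end{proof}

\subsection{Proof of the Carleman inequalities}

Let $\varphi\in C^3(O)$ and $\mu\in C^1(O)$, and put $X=A\nabla\varphi$, so that
$q=X\cdot\nabla\varphi-\varphi_t$. Define
\begin{align*}
Q_1(\xi)&=4\nabla^2\varphi(A\xi,A\xi)+\mu A\xi\cdot\xi,\\
Q_0&=4\nabla^2\varphi(X,X)-4X\cdot\nabla\varphi_t+\varphi_{tt}-\mu q.
\end{align*}
Error terms are measured by two positive continuous functions $m$ and $k$, with
$k^2\ge|\nabla\varphi|^2+|\varphi_t|$, and a number $\delta\in(0,1)$ such that
\begin{equation}\label{eq:side}
\begin{gathered}
|\partial_tA|+|\nabla A||\nabla\varphi|\le\delta m,\qquad
(m+|\mu|+|\nabla^2\varphi|)^2\le\delta mk^2,\\
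|\nabla\mu|+|\nabla^3\varphi|+|\nabla A||\nabla^2\varphi|\le\delta mk.
\end{gathered}
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(O)$. The factor $2-\epsilon$ in the next lemma is
responsible for the value $\kappa=N^2/2$.

\begin{lem}\label{lem:basic}
Assume \eqref{eq:side}. For $v\in C_c^\infty(O)$ let
\[
w=e^\varphi v,\qquad Sw=\dv(A\nabla w)+qw,\qquad\E=\iint m(|\nabla w|^2+k^2w^2).
\]
Then for $0<\epsilon\le1$, with $C=C(n,\lambda)$,
\[
\frac\epsilon2\|Sw\|^2+(2-\epsilon)\iint\big(Q_1(\nabla w)+Q_0w^2\big)
\le(1+\epsilon)\|e^\varphi Pv\|^2+\frac{C\delta}\epsilon\E+2\int_{t=0}q_+w^2dx.
\]
\end{lem}

\begin{proof}
With $Zw=w_t-2X\cdot\nabla w$ we have $e^\varphi Pv=Sw+Zw-(\dv X)w$. By \eqref{eq:side},
$\dv X=\tr(A\nabla^2\varphi)+O(\delta m)$ and $(\dv X)^2\le C\delta mk^2$. Since
$\|Sw\|^2+\|Zw\|^2\ge2\iint Sw\,Zw$, it follows that
\begin{equation}\label{eq:SZ}
\epsilon\|Sw\|^2+2(2-\epsilon)\iint Sw\,Zw\le\|Sw+Zw\|^2
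\le(1+\epsilon)\|e^\varphi Pv\|^2+\frac{C\delta}\epsilon\E.
\end{equation}
We integrate by parts. Every term in which a derivative falls on $A$ is $O(\delta\E)$, by the first
condition in \eqref{eq:side}. Up to such terms,
\begin{align*}
2\iint\dv(A\nabla w)\,w_t&=\int_{t=0}A\nabla w\cdot\nabla w,\\
-4\iint\dv(A\nabla w)\,X\cdot\nabla w&=\iint4\nabla^2\varphi(A\nabla w,A\nabla w)
-2\tr(A\nabla^2\varphi)A\nabla w\cdot\nabla w,\\
2\iint qw\,Zw&=-\int_{t=0}qw^2+\iint\big(Q_0+\mu q+2\tr(A\nabla^2\varphi)q\big)w^2.
\end{align*}
Let $\sigma=\mu+2\tr(A\nabla^2\varphi)$. Adding the three lines,
\[
2\iint Sw\,Zw\ge\iint\big(Q_1(\nabla w)+Q_0w^2\big)-\iint\sigma(A\nabla w\cdot\nabla w-qw^2)
-C\delta\E-\int_{t=0}q_+w^2.
\]
The second integral on the right equals $-\iint\sigma wSw-\iint wA\nabla w\cdot\nabla\sigma$. Since
$\sigma^2\le C\delta mk^2$ and $|\nabla\sigma|\le C\delta mk$, its absolute value is at most
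$\frac\epsilon4\|Sw\|^2+C\epsilon^{-1}\delta\E$. Inserting this in \eqref{eq:SZ} proves the lemma.
\end{proof}

By approximation, the lemma applies to each component of $v=\chi u$, and we add the resulting
inequalities. Note that
\begin{equation}\label{eq:comm}
|Pv-\chi Pu|+|\nabla v-\chi\nabla u|\le C(n,\lambda,L)|\chi|_*(|u|+|\nabla u|).
\end{equation}

\begin{lem}\label{lem:crit}
There is $\delta_0=\delta_0(n,\lambda)\in(0,1)$ with the following property. Suppose that
\eqref{eq:side} holds with $\delta=\delta_0$, and that
\[
Q_1(\xi)\ge m|\xi|^2,\qquad Q_0\ge mk^2,\qquad L^2\le\delta_0m,\qquad k\ge\langle x\rangle.
\]
Then $\varphi$ is admissible in $O$, with a constant depending only on $n,\lambda,L$.
\end{lem}

\begin{proof}
Take $\epsilon=1$ in Lemma \ref{lem:basic}. We have
$e^\varphi(|\nabla v|+\langle x\rangle|v|)\le|\nabla w|+2k|w|$. So \eqref{eq:u} and \eqref{eq:comm}
show that $(1-C(n,\lambda)\delta_0)\E$ is bounded by the right side of \eqref{eq:C}. Finally,
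$mk^2\ge1$.
\end{proof}

We fix $E_0=\lambda^3\delta_0/6$.

\begin{proof}[Proof of Lemma \ref{lem:C1}]
Below, $o(1)$ refers to $R\to\infty$ with $\eta$ fixed, so that $r\approx R$ in $O$. Let
\[
\tilde A(x,t)=R\int_t^{t+1/R}A(x,s)\,ds.
\]
By \eqref{eq:flat}, in $O$ we have
\begin{equation}\label{eq:tilde}
|\tilde A-I|+R|\nabla\tilde A|+|\partial_t\tilde A|+R|A-\tilde A|=o(1).
\end{equation}
We apply Lemma \ref{lem:basic} to $\tilde P=\partial_t+\dv(\tilde A\nabla)$, forming $S$, $Q_0$,
$Q_1$ and $\tilde q$ with $\tilde A$.

Choose $\kappa<\kappa_1<\kappa_2$ such that $W_i'''+\kappa_2W_i''<0$ on $[0,T_1]$ for $i=0,1$. Write
$\varphi=ar^2$, and denote time derivatives by primes. Take $\mu=\kappa_2-8a$, $m=1$, and let $k$ be a
large constant multiple of $r$. By \eqref{eq:tilde}, \eqref{eq:side} holds with $\delta=o(1)$.

Each spatial derivative of $\theta$ of order $i\ge1$ is $O(\eta r^{-i})$. Hence, up to errors
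$O(\eta)+o(1)$,
\[
\frac{Q_1(\xi)}{|\xi|^2}=\kappa_2,\qquad\frac{|\nabla\varphi|^2}{r^2}=4a^2,\qquad
\frac{Q_0}{r^2}=a''-24aa'+64a^3-\kappa_2(4a^2-a').
\]
From $W'=-8aW$ we get $W''=8(8a^2-a')W$ and $W'''=-8(a''-24aa'+64a^3)W$. So the last expression
equals
\[
4\kappa_2a^2-\frac{W'''+\kappa_2W''}{8W}.
\]
The fraction is bounded above by a negative constant, uniformly for $\theta\in[0,1]$. Therefore, if
$\eta$ is small and $R$ is large, there is $c>0$ independent of $R$ such that
\[
Q_1(\nabla w)+Q_0w^2\ge\kappa_1(|\nabla w|^2+|\nabla\varphi|^2w^2)+2c(|\nabla w|^2+k^2w^2).
\]
Also $\|e^\varphi\nabla v\|^2=\iint|\nabla w|^2+(|\nabla\varphi|^2+\Delta\varphi)w^2$, and
$\Delta\varphi=O(1)$. Since $N^2=2\kappa<2\kappa_1$, we can fix $\epsilon$ with
$(1+\epsilon)^2N^2\le(2-\epsilon)\kappa_1$. For $v=\chi u$ and large $R$, Lemma \ref{lem:basic} gives
\begin{equation}\label{eq:sharp}
\frac\epsilon2\|Sw\|^2+(1+\epsilon)^2N^2\|e^\varphi\nabla v\|^2+c\E
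\le(1+\epsilon)\|e^\varphi\tilde Pv\|^2+2\int_{t=0}\tilde q_+|w|^2.
\end{equation}

We now return to $P$. Since $\|\nabla^2w\|=\|\Delta w\|$, \eqref{eq:tilde} implies
$\|\nabla^2w\|\lesssim\|Sw\|+R\E^{1/2}$. Consequently
\[
\|e^\varphi(P-\tilde P)v\|\le o(R^{-1})\big(\|\nabla^2w\|+R\E^{1/2}\big)
=o(1)\big(\|Sw\|+\E^{1/2}\big).
\]
Let $F=\|e^\varphi|\chi|_*(|u|+|\nabla u|)\|$. By \eqref{eq:N} and \eqref{eq:comm},
\begin{equation}\label{eq:Pt}
\|e^\varphi\tilde Pv\|\le N\|e^\varphi\nabla v\|+o(1)\big(\|Sw\|+\E^{1/2}\big)+CF.
\end{equation}
For the boundary term, note that $|\tilde q-q|=o(R)$. From
$w_t=e^\varphi\tilde Pv-Sw+2X\cdot\nabla w+(\dv X)w$ we obtain, integrating by parts in $x$,
\[
\int_{t=0}|w|^2=-2\iint w\cdot w_t=2\iint w\cdot(Sw-e^\varphi\tilde Pv).
\]
By \eqref{eq:Pt} and $\|w\|\lesssim R^{-1}\E^{1/2}$, this is $O(R^{-1})(\|Sw\|^2+\E+F^2)$. So
replacing $\tilde q$ by $q$ in \eqref{eq:sharp} costs only $o(1)(\|Sw\|^2+\E+F^2)$.

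Finally, square \eqref{eq:Pt} using $(x+y)^2\le(1+\epsilon)x^2+2y^2/\epsilon$, and insert the result
in \eqref{eq:sharp}. The terms containing $N^2$ cancel, and the terms containing $o(1)$ are absorbed
for large $R$. We are left with $\E\lesssim F^2+\int_{t=0}q_+|w|^2$, which implies \eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:C2}]
Let $G=s(R/r)^{1/2}$. In $O$ we have $r>\rho_0$, $G>1$ and $0<\Psi\le Gr^2/s$. With constants
depending on $n,\lambda,\beta$,
\begin{gather*}
\nabla\varphi=\big(\tfrac32G+O(1)\big)x,\qquad\nabla^2\varphi\ge\big(\tfrac34G-C\big)I,\qquad
\nabla\varphi_t=\Big(-\frac{3G}{2s}+\frac1{\sqrt s}\Big)x,\\
\varphi_t=-\Psi+\frac{r^2}{2\sqrt s}+|g'|,\qquad\varphi_{tt}=\frac{r^2}{4s^{3/2}}-g''.
\end{gather*}
For a constant $\Gamma\ge1$ take
\[
\mu=\lambda^3G+\Gamma,\qquad m=\tfrac12\lambda^3(G+\Gamma),\qquad k^2=5r^2(G^2+G/s)+|g'|.
\]
Then $Q_1(\xi)\ge(3\lambda^2G+\lambda\Gamma-C)|\xi|^2$ and
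$|\nabla A||\nabla\varphi|\le\frac32E_0G+C$. Fix $\Gamma$ so large that $Q_1(\xi)\ge m|\xi|^2$,
$L^2\le\delta_0m$, and the first condition in \eqref{eq:side} holds. Next,
\[
Q_0\ge r^2\Big[4\lambda^2G^3+\frac{8\lambda G^2}s+\frac1{4s^{3/2}}
-C\Gamma\Big(G^2+\frac Gs\Big)\Big]+\mu|g'|-g''.
\]

We claim that $g''\le\frac12\mu|g'|+r^2$. We may assume $y=T_0/2-t>0$, and then $g''=5|g'|/y$. The
claim is clear if $y\lambda^3G\ge10$. Otherwise $y\le20\lambda^{-3}T_0^{-1}(r/R)^{1/2}$, and
$g''=30\gamma R^2y^4\le r^2$ for small $\gamma$.

Since $G^2+G/s\le2s^{1/4}(G^2/s+s^{-3/2})$, we conclude that $Q_0\ge mk^2$ if $T_0$ is small. For
small $T_0$ we also have $k^2\ge|\nabla\varphi|^2+|\varphi_t|$ and $k\ge\langle x\rangle$. The left
sides of the last two conditions in \eqref{eq:side} are $O(m^2)$ and $O(m)$, while $k^2\ge G/T_0$.
These conditions therefore hold for small $T_0$, and Lemma \ref{lem:crit} applies.
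\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:C3}]
In $O$ we have $\delta<r<\rho_0+2$. Let $p=|\nabla\varphi|=\tau\nu e^{\nu r}$, so that
$\nabla^2\varphi\ge\nu p\,r^{-2}x\otimes x$. Take $\mu=\lambda^3\nu p$, $m=\lambda^4\nu p$ and
$k^2=2p^2$. For large $\tau$,
\[
Q_1(\xi)\ge m|\xi|^2,\qquad Q_0\ge3\lambda^2\nu p^3-O(\tau^2)\ge mk^2.
\]
If $\nu$ is large, then $|\nabla A||\nabla\varphi|\le Lp\le\delta_0m/2$. The other hypotheses of Lemma
\ref{lem:crit} hold for large $\tau$, because $m\approx k\approx\tau$, while $\varphi$, $\mu$ and
their derivatives are $O(\tau)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:C4}]
Let $\hat t=s/M$, a translate of $t$. Then $\varphi=f(t)-|z|_0^2/(8\hat t)$, where
$f=MR^2(\ell+1/\ell-H)$ satisfies
\[
-\frac{MR^2}{\hat t}\le f'\le0,\qquad f''+\frac{f'}{\hat t}=\frac{2MR^2}{\ell^3\hat t^2}.
\]
Take
\[
\mu=\frac{1+\ell^{-3}}{\hat t},\qquad m=\frac c{\ell^3\hat t},\qquad
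k^2=C\Big(\frac{|z|^2}{\hat t^2}+\frac{MR^2}{\hat t}\Big),
\]
with $C$ large and then $c$ small in terms of $n,\lambda$. If $A$ is replaced by $A_0=A(x_0,0)$, then
\[
Q_1(\xi)=\frac{A_0\xi\cdot\xi}{\ell^3\hat t},\qquad
Q_0=\frac1{\ell^3\hat t}\Big(\frac{|z|_0^2}{16\hat t^2}+f'+\frac{2MR^2}{\hat t}\Big).
\]
These are at least $2m|\xi|^2$ and $2mk^2$. By \eqref{eq:A}, \eqref{eq:E0} and \eqref{eq:O},
\[
|A-A_0|+\hat t\,|\nabla A||\nabla\varphi|\lesssim|z|/R+t\lesssim(s\ell)^{1/2}.
\]
So restoring $A$ changes $Q_1(\xi)/|\xi|^2$ and $Q_0/k^2$ by $O((s\ell)^{1/2}/\hat t)$. For large $H$
this is small compared with $m$, because $s=e^{-\ell}$ and $\ell>H-1$. For the same reason,
$L^2\le\delta_0m$, $k\ge\langle x\rangle$, and the first condition in \eqref{eq:side} holds. The left
sides of the other two conditions are $O(\hat t^{-2})$ and $O(R^{-1}\hat t^{-1})$. They hold as soon
as $\ell^3/R^2$ is small, which by \eqref{eq:O} is the case for large $R$. Lemma \ref{lem:crit}
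completes the proof.
\end{proof}

\end{document}
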